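\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Pp}{{\mathbb P}^2}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}
\title[Short odd cycles and almost independent transversals]{Short odd cycles and almost independent odd cycle transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $4$-chromatic graph on $n$ vertices has at most
$\tfrac12(1+\sqrt{8n-7})$ pairwise disjoint sets of edges that each meet all odd
cycles. Consequently, the generalized Mycielski graphs have minimum order among
all $4$-chromatic graphs that map to a projective cube of the same odd girth. We
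show that the same statement for arbitrary $4$-chromatic graphs would imply
Gromov's filling area conjecture. We also prove that every non-bipartite
quadrangulation of the projective plane on $n$ vertices has an odd cycle
transversal of size at most $\tfrac14(1+\sqrt{16n-7})$ that induces a single edge.
This answers a question of Nakamoto and Ozeki, and the bound is optimal whenever
$n$ is a square. Finally, we give a sharp bound on the size of a smallest odd cycle
transversal in an arbitrary graph without two vertex-disjoint odd cycles.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

How long can a shortest odd cycle be in a $4$-chromatic graph on $n$ vertices?
Answering a question of Erd\H os, Kierstead, Szemer\'edi and Trotter~\cite{KST84}
showed that this length, the \emph{odd girth}, is $O(\sqrt n)$. The best published
bound is about $2\sqrt n$~\cite{Jia01,Nil99}. In the other direction, for every odd
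$\ell\ge3$ there is a $4$-chromatic \emph{generalized Mycielski graph} with odd girth
$\ell$ and $\binom\ell2+1$ vertices~\cite{Pay92,NT95,You96}. Van Ngoc and
Tuza~\cite{NT95} asked for the best constant in the upper bound, and these graphs
have been the candidate optimum ever since (see~\cite{NPW26}).

\begin{conjecture}\label{conj:NT}
A $4$-chromatic graph of odd girth $\ell$ has at least $\binom\ell2+1$ vertices.
Equivalently, $\ell\le\tfrac12(1+\sqrt{8n-7})$, where $n$ is the number of vertices.
\end{conjecture}

The generalized Mycielski graphs are \emph{projective quadrangulations}: they embed
in the projective plane $\Pp$ with all faces of length four. Youngs~\cite{You96}
showed that every non-bipartite graph of this kind is $4$-chromatic. Esperet and
Stehl\'ik~\cite{ES18} proved Conjecture~\ref{conj:NT} for these quadrangulations, and
deduced it for all graphs without two vertex-disjoint odd cycles.

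\smallskip

Our first theorem gives the conjectured inequality with no assumption on
embeddings. Call a set $F$ of edges an \emph{edge transversal} of $G$ if $G-F$ is
bipartite. The number of pairwise disjoint edge transversals is at most the odd
girth.

\begin{theorem}\label{thm:packing}
Let $G$ be a graph that is not $3$-colorable and has $\ell$ pairwise disjoint edge
transversals. Then $G$ has at least $\binom\ell2+1$ vertices.
\end{theorem}

So Conjecture~\ref{conj:NT} holds whenever the number of disjoint edge transversals
reaches the odd girth. By a theorem of Lins~\cite{Lin81} this is the case for
projective quadrangulations. It is also the case for every graph of odd girth
$2k+1$ with a homomorphism to the projective cube of dimension $2k$, a class that
contains graphs of arbitrarily large genus with arbitrarily many disjoint odd
cycles. Guenin~\cite{Gue05} conjectured that it is the case for all graphs with no
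odd $K_5$ minor.

We do not prove Conjecture~\ref{conj:NT} for all graphs, and the next result shows
what a proof would have to overcome. Gromov's \emph{filling area
conjecture}~\cite{Gro83} concerns compact orientable Riemannian surfaces whose
boundary is a circle of length $2\pi$, and in which no path between boundary points
is shorter than the shorter boundary arc. It states that every such surface has area
at least $2\pi$. It has been open since 1983; see~\cite{BW26,CLZ26,Zus26} for recent
progress.

\begin{theorem}\label{thm:fac}
Conjecture~\ref{conj:NT} implies the filling area conjecture.
\end{theorem}

\smallskip

We next turn from edges to vertices. A set $T$ of vertices such that $G-T$ is
bipartite is an \emph{odd cycle transversal}, and $\tau(G)$ denotes the minimum size
of such a set. Esperet and Stehl\'ik proved that
$\tau(G)\le\tfrac14(1+\sqrt{16n-15})$ for projective quadrangulations, and for
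$4$-vertex-critical graphs without two vertex-disjoint odd cycles. They expected
that criticality could be dropped. In fact no condition on the chromatic number is
needed.

\begin{theorem}\label{thm:oct}
If $G$ has $n$ vertices and no two vertex-disjoint odd cycles, then
$\tau(G)\le\max\{3,\tfrac14(1+\sqrt{16n-15})\}$.
\end{theorem}

Nakamoto and Ozeki~\cite{NO17} asked whether a non-bipartite projective
quadrangulation always has a $4$-coloring with one class of size $1$ and a second
class of size $o(n)$. This amounts to finding an odd cycle transversal of size $o(n)$
that is almost independent. The previous best result~\cite{ES18} is a transversal
with a single edge and fewer than $\sqrt{2\Delta n}$ vertices, where $\Delta$ is the
maximum degree. It says nothing when $\Delta\ge n/2$. Our last theorem removes the
dependence on $\Delta$ and finds the right constant.

\begin{theorem}\label{thm:almost}
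Every non-bipartite projective quadrangulation on $n$ vertices has an odd cycle
transversal of size at most $\tfrac14(1+\sqrt{16n-7})$ that induces exactly one
edge. In particular, it has a proper $4$-coloring in which one color is used once
and another is used fewer than $\sqrt n$ times.
\end{theorem}

For each $k\ge2$ there is a non-bipartite projective quadrangulation with $k^2$
vertices and $\tau=k$~\cite{ES18}. Theorem~\ref{thm:almost} is therefore sharp for
$n=k^2$, and so is Theorem~\ref{thm:oct} when $k\ge3$. Inserting vertices of degree
two into faces shows that, for every $n\ge4$, both bounds are within one of the
truth. Thus requiring a transversal to be almost independent costs at most one
vertex in the worst case.

\smallskip

Section~\ref{sec:preliminaries} contains the terminology and three lemmas. In
Section~\ref{sec:short} we prove Theorem~\ref{thm:packing} by a dimension count in
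the hypercube, and Theorem~\ref{thm:fac} using Cossarini's discretization of the
filling area conjecture. Theorem~\ref{thm:oct} is proved in Section~\ref{sec:small}
from theorems of Slilaty and Randby. The proof of Theorem~\ref{thm:almost}, in
Section~\ref{sec:almost}, rests on a discrete Stokes formula.
Section~\ref{sec:conclusion} discusses extremal graphs and open problems.

\section{Preliminaries}
\label{sec:preliminaries}

Graphs are finite and simple, except that the auxiliary graphs (signed graphs,
graphs of diagonals, and skeleta of surfaces) may have loops and parallel edges. We
write $d_H$ for the distance in a graph $H$. In a quadrangulation every face is an
open disc bounded by a closed walk of length four. By Euler's formula, a projective
quadrangulation on $n$ vertices has $n-1$ faces.

The sphere is a double cover of $\Pp$. We write $\bar x$ for the antipode of a point
$x$, and $\widetilde G$ for the preimage of a graph $G$ embedded in $\Pp$.

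\begin{lemma}\label{lem:cover}
If $G$ is a non-bipartite projective quadrangulation, then $\widetilde G$ is a
connected bipartite quadrangulation of the sphere, and the antipodal map interchanges
its two color classes.
\end{lemma}

\begin{proof}
Each face of $G$ lifts to two discs of length four. A plane graph whose faces are
discs of even length is connected and bipartite. The antipodal map either preserves
the color classes or interchanges them, and in the first case the $2$-coloring would
descend to $G$.
\end{proof}

Let $H$ be a connected graph, let $M\ge3$, and let $b_i$ ($i\in\Z_M$) be vertices of
$H$, not necessarily distinct. We say that the $b_i$ are in \emph{circular position}
if, for any four distinct indices $p,q,r,s$ in this cyclic order, every
$b_p$--$b_r$ walk shares a vertex with every $b_q$--$b_s$ walk. The standard example
is a sequence of vertices around a face of a plane graph. The following two
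properties are well known in that setting.

\begin{lemma}\label{lem:circular}
Let the vertices $b_i$ be in circular position in $H$, and write $d=d_H$.
\begin{enumerate}[{\normalfont(i)}]
\item For $i\ne j$, the number
\[
m(i,j)=d(b_i,b_j)+d(b_{i+1},b_{j+1})-d(b_{i+1},b_j)-d(b_i,b_{j+1})
\]
is non-negative.
\item If $d(x,y)\le1$ and $a_i=d(b_i,y)-d(b_i,x)$, then
$\sum_{i\in\Z_M}|a_{i+1}-a_i|\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $j=i\pm1$, then (i) is the triangle inequality. Otherwise a shortest
$b_i$--$b_j$ path meets a shortest $b_{i+1}$--$b_{j+1}$ path. Exchanging their tails
at a common vertex gives a $b_i$--$b_{j+1}$ walk and a $b_{i+1}$--$b_j$ walk of the
same total length, and (i) follows.

For $t\in\{0,1\}$ let $U_t=\{z: d(z,y)-d(z,x)\ge t\}$. The difference
$d(z,y)-d(z,x)$ does not decrease along a shortest path towards $x$, and does not
increase along a shortest path towards $y$. Hence any two vertices of $U_t$ are
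joined by a walk inside $U_t$, and any two other vertices by a walk avoiding $U_t$.
By circular position, $\{i:a_i\ge t\}$ is a cyclic interval. So the cyclic sequence
$(a_i)$, whose values lie in $\{-1,0,1\}$, crosses each of the two thresholds at most
twice.
\end{proof}

\begin{lemma}\label{lem:three}
If $v$ has degree at most three in $G$, then some minimum odd cycle transversal of
$G$ avoids $v$.
\end{lemma}

\begin{proof}
Let $T$ be a minimum odd cycle transversal containing $v$, and $2$-color $G-T$. One
of the colors appears on at most one neighbor of $v$. Give this color to $v$, and put
that neighbor, if it exists, into $T$ in place of $v$.
\end{proof}

\section{Short odd cycles}
\label{sec:short}

Let $e_1,\dots,e_\ell$ be the standard basis of $\F_2^\ell$, and let $\one$ be the
all-ones vector. For $i\ne j$, an \emph{$\{i,j\}$-square} is a set of the form
$\{y,\,y+e_i,\,y+e_j,\,y+e_i+e_j\}$. The key point is that a missing square can be
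turned into a $3$-coloring.

\begin{lemma}\label{lem:square}
Let $Y\subseteq\F_2^\ell$ satisfy $Y+\one=Y$, and let $x\colon V(G)\to Y$ be a map
such that $x(u)$ and $x(v)$ agree in at most one coordinate for every edge $uv$ of
$G$. If for some $i\ne j$ the set $Y$ contains no $\{i,j\}$-square, then $G$ is
$3$-colorable.
\end{lemma}

\begin{proof}
Define $\phi\colon Y\to\Z_6$ by the following table.
\[
\begin{array}{c|cccc}
(y_i,y_j) & (0,0) & (1,0) & (1,1) & (0,1)\\ \hline
y+e_j\in Y & 0 & 2 & 3 & 5\\
y+e_j\notin Y & 1 & 1 & 4 & 4
\end{array}
\]
As $Y+\one=Y$, the points $y$ and $y+\one$ belong to the same row, and we read off
that $\phi(y+\one)=\phi(y)+3$.

We claim that $\phi(y)-\phi(y')\in\{-1,0,1\}$ whenever $y,y'\in Y$ differ in a single
coordinate. If this coordinate is neither $i$ nor $j$, the two points belong to the
same column, and the claim holds. If it is $j$, both belong to the first row, and
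their values are $\{0,5\}$ or $\{2,3\}$. If it is $i$, they cannot both belong to the
first row, since $y,y',y+e_j,y'+e_j$ would then be an $\{i,j\}$-square in $Y$. So
either one value is $1$ and the other is in $\{0,1,2\}$, or one value is $4$ and the
other is in $\{3,4,5\}$. This proves the claim.

For an edge $uv$, the points $x(u)+\one$ and $x(v)$ differ in at most one coordinate.
Hence $\phi(x(u))-\phi(x(v))\in\{2,3,4\}$. The preimages of $\{0,1\}$, $\{2,3\}$ and
$\{4,5\}$ under $\phi\circ x$ are therefore independent sets.
\end{proof}

It remains to show that a set containing squares in all directions is large. This is
a case of the reverse Sauer inequality (see Bollob\'as and Radcliffe~\cite{BR95}),
and we include the short linear-algebraic argument.

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
We may assume that $\ell\ge3$. Let $F_1,\dots,F_\ell$ be pairwise disjoint edge
transversals, let $x_i\colon V(G)\to\F_2$ be a proper coloring of $G-F_i$, and put
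$x=(x_1,\dots,x_\ell)$. An edge $uv$ lies in at most one $F_i$, so $x(u)$ and $x(v)$
agree in at most one coordinate. Let
\[
Y=\{x(v),\,x(v)+\one : v\in V(G)\}
\qquad\text{and}\qquad
Y_0=\{y\in Y: y_\ell=0\}.
\]
Then $|Y_0|\le|V(G)|$. By Lemma~\ref{lem:square}, $Y$ contains an $\{i,j\}$-square for
all $i<j<\ell$. After adding $\one$ if necessary, this square lies in $Y_0$.

Suppose that a polynomial
\[
c+\sum_{i<\ell}c_iy_i+\sum_{i<j<\ell}c_{ij}y_iy_j
\]
over $\F_2$ vanishes on $Y_0$. Its sum over an $\{i,j\}$-square is $c_{ij}$, so all the
$c_{ij}$ are zero. Its sum over a side of a square in direction $i$ is then $c_i$, so
all the $c_i$ are zero, and finally $c=0$. Thus these monomials are linearly
independent as functions on $Y_0$, and
\[
|V(G)|\ge|Y_0|\ge1+(\ell-1)+\binom{\ell-1}2=\binom\ell2+1.\qedhere
\]
\end{proof}

The \emph{projective cube} of dimension $2k$ has as vertices the vectors of even
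weight in $\F_2^{2k+1}$, two of them being adjacent when they agree in exactly one
coordinate. Its odd girth is $2k+1$, and Payan~\cite{Pay92} showed that it contains
the generalized Mycielski graph on $2k^2+k+1$ vertices.

\begin{corollary}\label{cor:cube}
The minimum order of a $4$-chromatic graph with a homomorphism to the projective cube
of dimension $2k$ is $2k^2+k+1$.
\end{corollary}

\begin{proof}
For each coordinate, the edges whose ends have images agreeing in that coordinate form
an edge transversal. These $2k+1$ sets are pairwise disjoint, so
Theorem~\ref{thm:packing} applies.
\end{proof}

We now turn to Theorem~\ref{thm:fac}. An \emph{$\ell$-filling} is a compact connected
surface, obtained by gluing squares side to side, whose boundary is a single cycle of
length $2\ell$ that is isometric in the $1$-skeleton. By the triangle inequality, the
boundary is isometric if and only if antipodal boundary vertices are at distance
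$\ell$. We use the following theorem of Cossarini~\cite{Cos20}.

\begin{theorem}\label{thm:cossarini}
If for every $\ell$ each $\ell$-filling has at least $\binom\ell2$ squares, then the
filling area conjecture holds, even for reversible Finsler surfaces.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:fac}]
Consider an $\ell$-filling with $N$ squares, where $\ell\ge2$, and let
$x_0,\dots,x_{2\ell-1}$ be its boundary. We first modify it so that its skeleton is
bipartite and its half-perimeter is odd.

Subdivide each square into four, which makes the skeleton bipartite. A $1$-Lipschitz
function $h$ on the old skeleton gives one on the new skeleton: take $2h$ at old
vertices, $h(u)+h(v)$ at the midpoint of $uv$, and half the sum of the four corner
values at the center of a square. Hence $x_i$ and $x_{i+\ell}$ are now at distance
$2\ell$. For $0\le i<\ell$, glue a new square along the boundary path of length two
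from $x_i$ to $x_{i+1}$, and call its fourth vertex $z_i$. This does not change the
existing distances. The antipode of $z_i$ is the midpoint of $x_{i+\ell}x_{i+\ell+1}$,
which is at distance at least $2\ell-1$ from both neighbors of $z_i$. So we have a
$2\ell$-filling with $4N+\ell$ squares.

Rename its boundary $u_0,\dots,u_{4\ell-1}$. Glue a strip of $2\ell$ squares along
$u_0,\dots,u_{2\ell}$, by adding a path $y_0,\dots,y_{2\ell}$ and the edges $y_iu_i$.
The antipodal pairs of the new boundary are the pairs $\{y_i,u_{i+2\ell}\}$. A path
between these two vertices uses some edge $y_ju_j$, and contracting all such edges
shows that its length is at least $2\ell+1$. We obtain a $g$-filling $\Sigma$ with
$g=2\ell+1$, with $N'=4N+3\ell$ squares and with a bipartite skeleton $H$.

Let $G$ be obtained from $H$ by identifying antipodal vertices and edges of the
boundary, which becomes a cycle $C$ of length $g$. By Euler's formula, $G$ has
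$N'+\chi(\Sigma)\le N'+1$ vertices.

An odd closed walk in $G$ meets $C$, since $H$ is bipartite. Cut it at its visits to
$C$. Each piece comes from a walk in $H$ between boundary vertices, and can be
replaced by a boundary arc of the same parity that is no longer. The result is an odd
closed walk in $C$. So $G$ has odd girth $g$.

To see that $G$ is not $3$-colorable we use the usual winding number argument
(compare~\cite{NPW26}). Given a proper coloring $c\colon V(G)\to\Z_3$, assign to each
directed edge $uv$ of $G$ or $H$ the value $\omega(uv)=\pm1$ congruent to $c(v)-c(u)$.
The sum of $\omega$ around a square is even, divisible by three, and at most four in
absolute value, so it is zero. Orient the squares of $\Sigma$ arbitrarily. The sum of
their boundaries is $\partial\Sigma+2Z$ for some integral $1$-cycle $Z$ of $H$.
Therefore $2\omega(C)+2\omega(Z)=0$. But $\omega(C)$ is odd, while $\omega(Z)$ is even
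because $H$ is bipartite, a contradiction.

Conjecture~\ref{conj:NT}, applied to a $4$-chromatic subgraph of $G$, now gives
$4N+3\ell\ge\binom{2\ell+1}2$. That is, $N\ge\binom\ell2$, and
Theorem~\ref{thm:cossarini} completes the proof.
\end{proof}

\section{Small transversals}
\label{sec:small}

A cycle in a signed graph is \emph{negative} if it has an odd number of negative
edges, and a signed graph without negative cycles is \emph{balanced}.
Slilaty~\cite{Sli07} described the signed graphs without two vertex-disjoint negative
cycles, extending a theorem of Lov\'asz. We need the following consequence of his
theorem.

\begin{theorem}\label{thm:slilaty}
Let $S$ be a connected signed graph with no two vertex-disjoint negative cycles, in
which no set of at most three vertices meets all negative cycles. Then one of the
following holds.
\begin{enumerate}[{\normalfont(i)}]
\item $S$ embeds in $\Pp$ so that the negative cycles are exactly the
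non-contractible ones.
\item $S$ is the union of edge-disjoint subgraphs $S_1$ and $S_2$ with $t\le3$ common
vertices, where $S_1$ is balanced and has at least one vertex outside $S_2$, and at
least two such vertices if $t=3$.
\end{enumerate}
\end{theorem}

The \emph{face-width} of a graph embedded in $\Pp$ is the least number of points in
which a non-contractible closed curve meets the graph. Such a curve can be chosen to
meet the graph only in vertices. As observed in~\cite{ES18}, the next bound follows
from Randby's description~\cite{Ran97} of the minor-minimal embeddings.

\begin{theorem}\label{thm:randby}
A graph embedded in $\Pp$ with face-width $k$ has at least $2k^2-k$ edges.
\end{theorem}

The proof below follows~\cite{ES18} in shrinking the bipartite pieces that are
attached along at most three vertices. Lemma~\ref{lem:three} and the use of signed
graphs make criticality unnecessary.

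\begin{proof}[Proof of Theorem~\ref{thm:oct}]
Let $G$ be a counterexample with as few vertices as possible. Then $\tau(G)\ge4$, and
$G$ is triangle-free because every odd cycle is an odd cycle transversal. The claimed
bound is non-decreasing in $n$, so no smaller graph $G'$ without two vertex-disjoint
odd cycles has $\tau(G')\ge\tau(G)$. For a set $K$ of vertices, let $N(K)$ be the set of
its neighbors outside $K$, and let $G_K$ consist of $K\cup N(K)$ and the edges
meeting $K$.

\smallskip

\emph{Claim 1. If $G[K]$ is connected, $|N(K)|\le3$ and $G_K$ is bipartite, then $K$ is
a single vertex of degree at least two.}

The bipartition of $G_K$ splits $N(K)$ into sets $N_0$ and $N_1$ with
$|N_0|\ge|N_1|$, so that $|N_1|\le1$. Form $G'$ from $G-K$ by adding all missing edges
between $N_0$ and $N_1$ and, if $|N_0|\ge2$, a new vertex $c$ with neighborhood $N_0$.
If the claim fails for $K$, then $G'$ has fewer vertices than $G$.

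Suppose that $G'$ has two vertex-disjoint odd cycles. At most one of them uses new
edges, since such a cycle contains two vertices of $N(K)$. In that cycle, replace each
new edge between $N_0$ and $N_1$, and the path of length two through $c$ if there is
one, by a path through $K$ with the same ends. Parities are preserved, so we obtain an
odd closed walk in $G$ disjoint from the other cycle, which is impossible.

By Lemma~\ref{lem:three}, $G'$ has a minimum odd cycle transversal $T$ avoiding $c$. A
proper $2$-coloring of $G'-T$ is constant on $N_0\setminus T$ and takes the other
value on $N_1\setminus T$. It therefore extends to $K$. Hence $\tau(G)\le\tau(G')$, a
contradiction. This proves Claim~1.

\smallskip

\emph{Claim 2. No two vertices of degree three have the same neighborhood.}

If $u$ and $v$ do, take a minimum odd cycle transversal $T$ of $G-v$ that avoids $u$.
A proper $2$-coloring of $G-v-T$ extends to $v$ by copying the color of $u$. So
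$\tau(G)\le\tau(G-v)$, a contradiction. This proves Claim~2.

\smallskip

By Claim~1, $G$ is connected, its minimum degree is at least two, and no two vertices
of degree two are adjacent. Replace each vertex of degree two and its two edges by a
single positive edge, and make all other edges negative. The negative cycles of the
resulting signed graph $S$ correspond to the odd cycles of $G$, so
Theorem~\ref{thm:slilaty} applies.

Suppose that (ii) holds, and let $X=V(S_1)\cap V(S_2)$. For
$u\in V(S_1)\setminus X$, the component $K$ of $G-X$ containing $u$ satisfies the
hypothesis of Claim~1. So $K=\{u\}$. As $u$ has degree at least three, $|X|=3$ and $X$
is the neighborhood of $u$. There are then two choices for $u$, contrary to Claim~2.

Thus $G$ embeds in $\Pp$ so that its odd cycles are exactly the non-contractible ones.
The faces are discs of even length, hence of length at least four, and Euler's formula
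gives $|E(G)|\le2n-2$. Let $k$ be the face-width. A non-contractible closed curve meets
every odd cycle, so $\tau(G)\le k$. By Theorem~\ref{thm:randby}, $2k^2-k\le2n-2$. This
gives $\tau(G)\le\tfrac14(1+\sqrt{16n-15})$, a final contradiction.
\end{proof}

\section{Almost independent transversals}
\label{sec:almost}

Throughout this section, $G$ is a non-bipartite projective quadrangulation on $n$
vertices. Call the color classes of $\widetilde G$ \emph{black} and \emph{white}. By
Lemma~\ref{lem:cover}, every vertex of $G$ has exactly one black lift. In each face of
$\widetilde G$ draw a diagonal between the two black corners and a diagonal between the
two white corners, crossing once, and do this symmetrically under the antipodal map.
The black diagonals form a plane graph $B$ on the black vertices, and the white
diagonals form its antipodal image $W$. Both graphs are connected, because the
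neighbors of any vertex of $\widetilde G$ are linked by the diagonals around it.

Let $k$ be the minimum of $d_B(x,y)$ over all black vertices $x,y$ such that $y$ is
adjacent to $\bar x$ in $\widetilde G$. Since $G$ has no loops, $k\ge1$. By symmetry,
for any vertices $x,y$ of the same color,
\begin{equation}\label{eq:min}
\text{if $y$ is adjacent to $\bar x$, then $x$ and $y$ are at distance at least $k$ in
$B\cup W$.}
\end{equation}
Fix a path $P=v_0v_1\cdots v_k$ in $B$ with $v_k$ adjacent to $\bar v_0$. By
\eqref{eq:min}, $P$ is a shortest path in $B$, and its antipodal image $\bar P$ is a
shortest path in $W$. Let $T$ be the image of $V(P)$ in $G$, so that $|T|=k+1$. Let
$\gamma$ be the closed curve formed by $P$, the edge $v_k\bar v_0$, the path $\bar P$
and the edge $\bar v_kv_0$.

\begin{lemma}\label{lem:curve}
The curve $\gamma$ is simple, and the antipodal map interchanges the two discs it
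bounds. The set $T$ is an odd cycle transversal of $G$ inducing exactly one edge.
\end{lemma}

\begin{proof}
By \eqref{eq:min}, $v_i$ is adjacent to $\bar v_j$ only if $\{i,j\}=\{0,k\}$. So $T$
induces exactly one edge. If the diagonals $v_iv_{i+1}$ and $\bar v_j\bar v_{j+1}$ were
in the same face, then $v_i$ would be adjacent to $\bar v_j$ with $i,j<k$. Hence $P$ and
$\bar P$ do not cross, and $\gamma$ is simple. The antipodal map preserves $\gamma$ and
has no fixed point, so by Brouwer's theorem it interchanges the two discs.

Every vertex of $G-T$ has exactly one lift inside a given one of these discs. An edge
of $\widetilde G$ with no end on $\gamma$ is disjoint from $\gamma$. So $G-T$ is
isomorphic to a subgraph of $\widetilde G$, and is bipartite.
\end{proof}

It remains to bound $k$. Let $D$ be one of the closed discs bounded by $\gamma$. The
curve $\gamma$ cuts $2k$ of the $2n-2$ faces of $\widetilde G$ into two triangles each.
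By symmetry, $D$ consists of $n-1-k$ uncut faces and $2k$ triangles, one on each edge of
$P$ and of $\bar P$. We call the corner opposite this edge the \emph{apex} of the
triangle.

Put $M=2k+1$, and define black vertices $b_i$ and white vertices $w_i$, for
$i\in\Z_M$, as follows.
\begin{itemize}
\item For $0\le i\le k$, let $b_i=v_i$ and $w_{k+i}=\bar v_i$.
\item For $0\le i<k$, let $w_i$ be the apex of the triangle on $v_iv_{i+1}$, and let
$b_{k+1+i}$ be the apex of the triangle on $\bar v_i\bar v_{i+1}$.
\end{itemize}
The closed walk $b_0w_0b_1w_1\cdots b_{M-1}w_{M-1}b_0$ arises from $\gamma$ by going
around the triangles. As a $1$-chain, it is therefore the sum of the coherently oriented
boundaries of the uncut faces in $D$.

Let $H$ be the subgraph of $B$ consisting of the black vertices in $D$, the path $P$,
and the black diagonals of the uncut faces in $D$. The part of $\widetilde G$ in $D$ is
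connected. Moreover, consecutive edges of this part at a white vertex bound an uncut
face or a triangle on $P$, so their black ends are equal or adjacent in $H$. Hence $H$
is connected.

The vertices $b_0,\dots,b_k$ lie on $\gamma$. Each remaining $b_i$ is joined to $\gamma$
by half a diagonal, which runs inside its triangle and meets $H$ only in $b_i$. These
points of $\gamma$ occur in the cyclic order of the indices. So, by the Jordan curve
theorem, the $b_i$ are in circular position in $H$. We write $d=d_H$, and define
$m(i,j)$ for all $i,j\in\Z_M$ by the formula in Lemma~\ref{lem:circular}.

The next lemma adapts Ivanov's proof~\cite{Iva11} of the filling minimality of discs,
of which a discrete version appears in~\cite{Cos20}. There, differentials of distance
functions of a single metric are multiplied. Here we multiply differences of black
distances by differences of white distances.

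\begin{lemma}\label{lem:stokes}
$\displaystyle\sum_{i,j\in\Z_M}m(i,j)\,d_W(w_i,w_j)\le4(n-1-k)$.
\end{lemma}

\begin{proof}
Let $h$ be a function on the black vertices of $D$, and $f$ a function on the white
vertices. Give the edge between a black vertex $x$ and a white vertex $w$ the weight
$h(x)f(w)$ when it is traversed towards $x$, and the opposite weight in the other
direction. An uncut face with oriented boundary $xwyw'x$ then has total weight
$(h(y)-h(x))(f(w)-f(w'))$. Summing over the uncut faces in $D$, we get
\begin{equation}\label{eq:stokes}
\sum_{j\in\Z_M}f(w_j)\bigl(h(b_{j+1})-h(b_j)\bigr)
=\sum_{xwyw'}\bigl(h(y)-h(x)\bigr)\bigl(f(w)-f(w')\bigr).
\end{equation}

For each $i\in\Z_M$ apply \eqref{eq:stokes} with $h=d(b_{i+1},\cdot)-d(b_i,\cdot)$ and
$f=d_W(w_i,\cdot)$, and add up the $M$ identities. Since
$h(b_{j+1})-h(b_j)=m(i,j)$, the left-hand sides add up to the sum in the lemma. On the
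right, $|f(w)-f(w')|\le1$. So the face $xwyw'$ contributes at most
$\sum_i|a_{i+1}-a_i|$, where $a_i=d(b_i,y)-d(b_i,x)$. By Lemma~\ref{lem:circular}(ii)
this is at most $4$.
\end{proof}

Let $\|i\|$ be the distance from $i$ to $0$ in the cycle $\Z_M$. We would like to compare
both the black and the white boundary distances with $\|i-j\|$. We have no such bound
for two apices of the same color, but it turns out that these pairs do not contribute.

\begin{lemma}\label{lem:boundary}
Let $i,j\in\{0,\dots,2k\}$ be distinct.
\begin{enumerate}[{\normalfont(i)}]
\item If $i,j<k$, then $m(i,j)=0$.
\item If $\max\{i,j\}\ge k$, then $d_W(w_i,w_j)\ge\|i-j\|$.
\item If $\|i-j\|=k$, then $d(b_i,b_j)\ge k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The path $P$ lies in $H$ and is a shortest path in $B$. So $d(b_p,b_q)=|p-q|$ for
$0\le p,q\le k$, which gives (i).

For (ii), assume that $i<j$, and write $j=k+s$, so that $w_j=\bar v_s$. If $i\ge k$,
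both vertices lie on the shortest path $\bar P$, and their distance is $j-i$. If $i<k$,
then $w_i$ is adjacent to $v_i$ and $v_{i+1}$. By \eqref{eq:min}, it is at distance at
least $k$ in $W$ from both $\bar v_i$ and $\bar v_{i+1}$. The triangle inequality along
$\bar P$ now gives
\[
d_W(w_i,w_j)\ge
\begin{cases}
k-(i-s)=j-i & \text{if } s\le i,\\
k-(s-i-1)=M-(j-i) & \text{if } s>i.
\end{cases}
\]
In both cases this is at least $\|i-j\|$.

The pairs in (iii) are $\{b_0,b_k\}$ and, for $0\le s<k$, the pairs
$\{b_s,b_{k+1+s}\}$ and $\{b_{s+1},b_{k+1+s}\}$. The vertex $b_k$ is adjacent to
$\bar b_0$, and the apex $b_{k+1+s}$ is adjacent to $\bar b_s$ and $\bar b_{s+1}$. So
(iii) follows from \eqref{eq:min} and $H\subseteq B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
By Lemmas~\ref{lem:circular}(i) and~\ref{lem:boundary}(i)--(ii), we have
$m(i,j)\,d_W(w_i,w_j)\ge m(i,j)\,\|i-j\|$ for all $i,j$; for $i=j$ both sides vanish.
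Lemma~\ref{lem:stokes} and summation by parts give
\begin{align*}
4(n-1-k)&\ge\sum_{i,j}m(i,j)\,\|i-j\|\\
&=\sum_{i,j}d(b_i,b_j)\bigl(2\|i-j\|-\|i-j-1\|-\|i-j+1\|\bigr).
\end{align*}
The terms with $i=j$ vanish. The last factor is $0$ when $0<\|i-j\|<k$, and it is $1$
for the $2M$ ordered pairs with $\|i-j\|=k$. By Lemma~\ref{lem:boundary}(iii),
\[
4(n-1-k)\ge2k(2k+1).
\]
As $|T|=k+1$, this says that $2|T|^2-|T|+1\le2n$. Hence
$|T|\le\tfrac14(1+\sqrt{16n-7})$, and Lemma~\ref{lem:curve} gives the first assertion.

Finally, color $G-T$ with $1$ and $2$, one end of the edge in $T$ with $4$, and the rest
of $T$ with $3$. This coloring is proper, and color $3$ is used $|T|-1<\sqrt n$ times.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The generalized Mycielski graphs are not the only extremal graphs for
Theorem~\ref{thm:packing}, which also answers a question in~\cite{ES18}. For odd
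$\ell\ge3$, take any simple arrangement of $\ell$ pseudolines in $\Pp$. Its dual graph is
a quadrangulation with $\binom\ell2+1$ vertices. A non-contractible cycle crosses each
pseudoline an odd number of times, and a contractible cycle crosses each an even number
of times. So the graph is non-bipartite, hence $4$-chromatic, and the pseudolines
give $\ell$ disjoint edge transversals. The generalized Mycielski graph has a vertex of
degree $\ell$, whereas for $\ell\ge7$ there are simple arrangements with no
$\ell$-sided cell.

Conjecture~\ref{conj:NT} remains open for general graphs. By Theorem~\ref{thm:fac}, it
is at least as hard to prove as the filling area conjecture. A more accessible problem
may be to extend Theorem~\ref{thm:packing} to fractional packings of edge transversals.
By Guenin's characterization of weakly bipartite graphs~\cite{Gue01}, this would prove
Conjecture~\ref{conj:NT} for all graphs with no odd $K_5$ minor.

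The transversal in Theorem~\ref{thm:almost} is a shortest path between the ends of an
edge in the graph of face diagonals, so it can be found by breadth-first search. Its
size is less than $\sqrt n+\tfrac14$. Esperet and Stehl\'ik suggested that
$\tau(G)\le\sqrt n$ for all projective quadrangulations. We do not know whether this
holds, with or without the requirement that the transversal induce a single edge.

\end{document}
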